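\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}

\title{Crouzeix's inequality in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the Crouzeix constant in $d\geq2$ variables. For any $d$ Hilbert space operators, commuting or not, a symmetrically ordered polynomial of degree $n$ has norm at most $C_dn^{d-1}$ times its supremum on the convex hull of the joint numerical range. The constant is explicit and independent of the shape of this set, and the exponent is optimal, also for commuting matrices. The proof rests on a double-layer potential in $\C^d$ built from the pluricomplex Green function. For commuting operators, the same potential gives a degree-free inequality which extends the complete Crouzeix inequality.
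\end{abstract}

\maketitle

\section{Introduction}
Crouzeix's conjecture \cite{Crouzeix2004} asserted that $\|p(A)\|\leq2\sup_{W(A)}|p|$ for every Hilbert space operator $A$ with numerical range $W(A)$ and every polynomial $p$. Delyon and Delyon \cite{DD} had obtained such an estimate with a constant depending on the shape of $W(A)$. This dependence was removed in \cite{Crouzeix2007}, the constant was brought down to $1+\sqrt2$ in \cite{CP}, and the conjecture was proved in 2026 by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}. Its complete version, for matrix-valued polynomials, followed in \cite{OAI1,OAI2}. Putinar and Tsikalas \cite{PT} then turned the argument of \cite{OAI1} into a general method for planar domains.

This note treats the same question for a tuple $A=(A_1,\dots,A_d)$ of bounded operators on a Hilbert space $H$. Let
\[
K(A):=\overline{\operatorname{conv}}\,\bigl\{(\langle A_1x,x\rangle,\dots,\langle A_dx,x\rangle)\colon \|x\|=1\bigr\}\subset\C^d
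\]
be the closed convex hull of the joint numerical range. For a polynomial $p$ on $\C^d$, we define $p(A)$ by averaging each monomial over all orderings of its factors. This symmetrized, or Weyl, calculus \cite{Anderson} is the linear map which sends $(\xi\cdot z)^k$ to $(\xi\cdot A)^k$ for all $\xi\in\C^d$ and $k\geq0$. For commuting operators it is the usual calculus. We ask for the least constant $Q(d,n)$ such that
\begin{equation}\label{eq:Q}
\|p(A)\|\leq Q(d,n)\max_{z\in K(A)}|p(z)|
\end{equation}
for all $d$-tuples $A$ and all $p$ of degree at most $n$. Thus $Q(1,n)=2$ for $n\geq1$.

The closest earlier work is that of McCarthy and Putinar \cite[Sections 9 and 10]{MP}, who used the Fantappi\`e transform to prove Sobolev type bounds for the symmetrized calculus on the ball and on other convex domains. For the ball, their estimate and Bernstein's inequality give a bound of order $n^{d-1}$. Related results concern tuples of contractions \cite{MT} and operators acting on separate tensor factors \cite{CK}. To our knowledge, the step which corresponds to passing from \cite{DD} to \cite{Crouzeix2007}, namely a bound of the correct order that is uniform over all convex sets, has been missing. We prove that for $d\geq2$
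\begin{equation}\label{eq:main}
\Bigl(1+\frac{n}{d-1}\Bigr)^{d-1}\leq Q(d,n)\leq e^{d-1}\Bigl(1+\frac{2n}{d-1}\Bigr)^{d-1},
\end{equation}
where $n$ is even in the lower bound. The upper bound also holds for matrix-valued polynomials, and the order $n^{d-1}$ is attained by commuting matrices as well. For commuting tuples we moreover obtain an estimate whose constant depends on neither $n$ nor $d$, with a multiplier norm in place of the supremum norm. Its case $d=1$ gives the complete Crouzeix inequality.

Both upper bounds come from Lemma \ref{lem}, which writes the Cauchy--Leray kernel of a convex domain as the $d$-th power of a kernel with positive real part and mean one. We derive it from Lempert's description of the Green function of a convex body \cite{Lempert}.
\smallskip

Throughout, $\xi\cdot z=\sum_j\xi_jz_j$, and inner products are conjugate-linear in the second entry. We write $M_m$ for the $m\times m$ matrices, $\|\cdot\|_2$ for their Hilbert--Schmidt norm, and $\Re B=\frac12(B+B^*)$. An $M_m$-valued function is evaluated at $A$ entry by entry, which gives an operator on $H^m$.

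\section{Main results}
The Green function, or Siciak--Zaharjuta extremal function, of a compact convex set $K\subset\C^d$ is
\[
V_K(z):=\sup\Bigl\{\tfrac{1}{\deg p}\log|p(z)|\colon \deg p\geq1,\ \max_K|p|\leq1\Bigr\}.
\]
For $t>0$ the set $K_t:=\{V_K\leq t\}$ is compact. By definition, every matrix-valued polynomial $F$ of degree at most $n$ satisfies
\begin{equation}\label{eq:BW}
\max_{K_t}\|F\|\leq e^{nt}\max_K\|F\|.
\end{equation}
We call $K$ \emph{regular} if it has interior points and a real-analytic boundary of positive curvature. It is classical that every compact convex set is a Hausdorff limit of regular ones containing it. We use the following theorem of Lempert \cite{Lempert}; see also \cite{Momm} and \cite[Sections 1, 2 and 4]{BLM}.
\begin{quote}
If $K$ is regular, then $V=V_K$ is continuous and plurisubharmonic on $\C^d$, vanishes on $K$, and is positive and smooth on $\C^d\setminus K$. Every point of $\C^d\setminus K$ lies on a holomorphic curve $f\colon\{|\lambda|>1\}\to\C^d\setminus K$ which has a simple pole at infinity and satisfies $V(f(\lambda))=\log|\lambda|$.
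\end{quote}
Such curves will be called \emph{extremal}. For regular $K$, put $\Omega_t:=\{V<t\}$ and $S_t:=\{V=t\}$. For $\zeta\notin K$, define
\[
\eta_j(\zeta):=2\frac{\partial V}{\partial\zeta_j}(\zeta),\qquad T(\zeta,z):=\eta(\zeta)\cdot(\zeta-z),\qquad R(\zeta,z):=\frac1{T(\zeta,z)}.
\]
Note that $T$ is affine in $z$.

\begin{lemma}\label{lem}
Let $d\geq1$, let $K\subset\C^d$ be regular and let $t>0$. Then $\Omega_t$ is a convex domain with smooth boundary $S_t$, we have $\Re T>0$ on $S_t\times\Omega_t$, and
\begin{equation}\label{eq:harnack}
\Re T(\zeta,z)\geq\tanh(t/2),\qquad\zeta\in S_t,\ z\in K.
\end{equation}
Moreover, there is a probability measure $\mu_t$ on $S_t$ such that, for all $z,w\in\Omega_t$ and all polynomials $p$,
\begin{gather}
\int p(\zeta)R(\zeta,z)^d\,\dd\mu_t(\zeta)=p(z),\label{eq:leray}\\
\int R(\zeta,z)\,\dd\mu_t(\zeta)=\int R(\zeta,z)R(\zeta,w)\,\dd\mu_t(\zeta)=1.\label{eq:mean}
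\end{gather}
\end{lemma}

\begin{proof}
After a translation, $K$ contains a ball $\{|z|\leq r\}$ with $r>0$.

\emph{Step 1: convexity.} This part is known, cf.\ \cite{Momm}, and we recall the argument. Differentiating $2V(f(\lambda))=\log|\lambda|^2$ along an extremal curve gives
\begin{equation}\label{eq:norm}
\eta(f(\lambda))\cdot\lambda f'(\lambda)=1.
\end{equation}
Hence $V$ has no critical points outside $K$, so $K_t$ has smooth boundary $S_t$ and interior $\Omega_t$. Given $\zeta_0,\zeta_1\in S_t$, take extremal curves with $f_i(e^t)=\zeta_i$ and put $g=(1-s)f_0+sf_1$, where $0\leq s\leq1$. As $|\lambda|\to1$, the distance from $f_i(\lambda)$ to $K$ tends to zero, and by the convexity of $K$ so does that from $g(\lambda)$. If $\deg p=n$ and $\max_K|p|\leq1$, then the maximum principle gives $|\lambda^{-n}p(g(\lambda))|\leq1$. Thus $g(e^t)\in K_t$. So $K_t$ contains every chord between two of its boundary points, and is therefore convex. Since $\Re T(\zeta,z)$ is the derivative of $V$ at $\zeta$ in the direction $\zeta-z$, it is positive on $S_t\times\Omega_t$.

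\emph{Step 2: the kernel along an extremal curve $f$.} The complex Hessian $(V_{j\bar k})$ is positive semidefinite, and $\sum_{j,k}V_{j\bar k}f_j'\overline{f_k'}=0$ because $V\circ f$ is harmonic. Therefore
\begin{equation}\label{eq:hess}
\frac{\partial}{\partial\bar\lambda}\,\eta_j(f(\lambda))=2\sum_kV_{j\bar k}(f(\lambda))\overline{f_k'(\lambda)}=0,\qquad j=1,\dots,d.
\end{equation}
For $z\in K$, the function $\tau_z(\lambda):=T(f(\lambda),z)$ is thus holomorphic for $|\lambda|>1$. It has positive real part by Step 1, so it extends holomorphically to infinity.

We claim that $\tau_z(\infty)=1$. As $V(w)\leq\log^+(|w|/r)$, the ball $\{|w|<r|\lambda|\}$ lies in $\Omega_{\log|\lambda|}$. Hence $\Re T(f(\lambda),w)>0$ on this ball, which implies
\[
r|\lambda|\,|\eta(f(\lambda))|\leq\Re\tau_0(\lambda).
\]
Consequently $\eta(f(\lambda))\to0$ as $\lambda\to\infty$. By \eqref{eq:norm},
\[
\tau_z(\lambda)=1+\eta(f(\lambda))\cdot\bigl(f(\lambda)-\lambda f'(\lambda)-z\bigr),
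\]
and $f-\lambda f'$ is bounded near infinity. This proves the claim. Now apply the Schwarz lemma to $(\tau_z-1)/(\tau_z+1)$. Since every point outside $K$ lies on an extremal curve, we obtain
\begin{equation}\label{eq:schwarz}
\Bigl|\frac{T(\zeta,z)-1}{T(\zeta,z)+1}\Bigr|\leq e^{-t},\qquad\zeta\in S_t,\ z\in K.
\end{equation}
This gives \eqref{eq:harnack}.

\emph{Step 3: the integral identities.} On $\C^d\setminus K$ consider the forms
\[
\beta:=2\partial V=\sum_j\eta_j\,\dd\zeta_j,\qquad \dd\beta=\sum_j\bar\partial\eta_j\wedge\dd\zeta_j,\qquad\omega:=\frac{\beta\wedge(\dd\beta)^{d-1}}{(2\pi i)^d}.
\]
Let $\mu_t$ be the restriction of $\omega$ to $S_t$, oriented as the boundary of $\Omega_t$. With $\dd^c=i(\bar\partial-\partial)$, this restriction equals $(2\pi)^{-d}\dd^cV\wedge(\dd\dd^cV)^{d-1}$, which is a positive measure because $V$ is plurisubharmonic. Identity \eqref{eq:leray} is the Cauchy--Leray formula for the convex domain $\Omega_t$ with defining function $2(V-t)$, see \cite[Chapter IV, Section 3]{Range}.

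Fix $z,w\in K$ and let $u$ be one of the functions $1$, $R(\cdot,z)$ and $R(\cdot,z)R(\cdot,w)$, which are smooth on $\C^d\setminus K$. Since $\omega$ has type $(d,d-1)$,
\[
\dd(u\omega)=\bar\partial u\wedge\omega+(2\pi i)^{-d}u\,(\dd\beta)^d.
\]
As $u$ is a holomorphic function of $\zeta$ and $\eta(\zeta)$, the form $\bar\partial u$ is a linear combination of $\bar\partial\eta_1,\dots,\bar\partial\eta_d$. So every term on the right-hand side contains a wedge product of $d$ of these forms. By \eqref{eq:norm} and \eqref{eq:hess}, the complex Hessian of $V$ is singular at every point outside $K$, so these forms span a space of dimension at most $d-1$. Hence $u\omega$ is closed, and by Stokes' theorem $\int u\,\dd\mu_t$ does not depend on $t$.

In particular, all $\mu_t$ have the same mass. By \eqref{eq:schwarz}, $\sup_{S_t}|R(\cdot,z)-1|\to0$ as $t\to\infty$, so \eqref{eq:leray} with $p=1$ shows that this mass is one. The same limit now gives \eqref{eq:mean} for $z,w\in K$. The identity theorem extends it to $z,w\in\Omega_t$.
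\end{proof}

\begin{remark}\label{rem}~
\begin{enumerate}[label=(\roman*)]
\item For $d=1$ we have $R(\zeta,z)\,\dd\mu_t(\zeta)=\frac1{2\pi i}\frac{\dd\zeta}{\zeta-z}$. Thus $2\Re R\,\dd\mu_t$ is the double-layer potential used in \cite{DD,Crouzeix2007,CP,LS}.
\item The product $R^d\,\dd\mu_t$ is the same for every defining function of $\Omega_t$, but its two factors are not. The Green function is a choice for which $R$ itself has mean one, and for which the lower bound \eqref{eq:harnack} does not involve the geometry of $K$.
\end{enumerate}
\end{remark}

We can now prove the upper bound in \eqref{eq:main}. Neither commutativity of $A$ nor regularity of $K(A)$ is assumed.

\begin{theorem}[Crouzeix's inequality in $d$ variables]\label{thm:main}
Let $d\geq2$, let $A$ be a $d$-tuple of bounded operators on a Hilbert space and put $K=K(A)$. For every matrix-valued polynomial $F$ and every $t>0$,
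\begin{equation}\label{eq:level}
\|F(A)\|\leq\coth^{d-1}(t/2)\,\max_{K_t}\|F\|.
\end{equation}
In particular, if $F$ has degree at most $n$, then
\begin{equation}\label{eq:degree}
\|F(A)\|\leq e^{d-1}\Bigl(1+\frac{2n}{d-1}\Bigr)^{d-1}\max_K\|F\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $K^j\supset K$ be regular sets converging to $K$. Any sequence $\zeta_j\in(K^j)_t$ is bounded. Its accumulation points $\zeta$ satisfy $|p(\zeta)|\leq e^{t\deg p}\max_K|p|$ for all $p$, and so belong to $K_t$. It is therefore enough to prove \eqref{eq:level} when $K$ is a regular set containing $K(A)$. After a translation, $0\in K$.

Put $c:=\coth(t/2)$. For $0\leq s\leq1$ we have $K(sA)\subset K$. Since $T(\zeta,\cdot)$ is affine, \eqref{eq:harnack} gives
\begin{equation}\label{eq:accretive}
\Re T(\zeta,sA)\geq c^{-1}I,\qquad\zeta\in S_t.
\end{equation}
Hence $R(\zeta,sA):=T(\zeta,sA)^{-1}$ exists and has norm at most $c$. We claim that
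\begin{equation}\label{eq:op}
F(sA)=\int R(\zeta,sA)^d\otimes F(\zeta)\,\dd\mu_t(\zeta),\qquad I=\int R(\zeta,sA)\,\dd\mu_t(\zeta).
\end{equation}
All terms are holomorphic in $s$ near $[0,1]$, so it suffices to compare Taylor coefficients at $s=0$. Replace $z$ by $sz$ in \eqref{eq:leray} and in the first integral of \eqref{eq:mean}. In either integral, the coefficient of $s^k$ is a polynomial in $z$ of the form $\int a_k(\zeta)(\eta(\zeta)\cdot z)^k\,\dd\mu_t(\zeta)$. The symmetrized calculus maps it to $\int a_k(\zeta)(\eta(\zeta)\cdot A)^k\,\dd\mu_t(\zeta)$, which is the corresponding coefficient in \eqref{eq:op}. This proves the claim.

Now take $s=1$ and abbreviate $T=T(\zeta,A)$ and $R=R(\zeta,A)$. From
\[
\Re R=R^*(\Re T)R=R(\Re T)R^*
\]
and \eqref{eq:accretive}, we see that $R^*R\leq c\,\Re R$ and $RR^*\leq c\,\Re R$. The second identity in \eqref{eq:op} then yields
\[
\int R^*R\,\dd\mu_t\leq cI,\qquad\int RR^*\,\dd\mu_t\leq cI.
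\]
Let $F$ be $M_m$-valued and let $x,y\in H^m$ be unit vectors. Writing $R^d=R\,R^{d-2}R$ in the first identity and using the Cauchy--Schwarz inequality, we find
\begin{align*}
|\langle F(A)x,y\rangle|&\leq c^{d-2}\max_{K_t}\|F\|\int\|(R\otimes I)x\|\,\|(R^*\otimes I)y\|\,\dd\mu_t\\
&\leq c^{d-1}\max_{K_t}\|F\|.
\end{align*}
This is \eqref{eq:level}. For \eqref{eq:degree} we may assume $n\geq1$. Combine \eqref{eq:level} with \eqref{eq:BW} and $c\leq1+2/t$, and choose $t=(d-1)/n$.
\end{proof}

The next result gives the lower bound in \eqref{eq:main} and shows that commutativity does not improve the exponent. Part (i) extends the familiar example of the Pauli matrices in the Weyl calculus \cite{Anderson}. Part (ii) combines a nilpotent construction of the type used by Dixon \cite{Dixon} with bounded homogeneous polynomials in the spirit of Ryll and Wojtaszczyk \cite{RW}.

\begin{theorem}[Optimality]\label{thm:sharp}
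Let $d\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every even $n\geq2$, there are Hermitian matrices $A_1,\dots,A_d$ and a polynomial $p$ of degree $n$ with $|p|\leq1$ on $K(A)$ and
\[
\|p(A)\|=\prod_{j=1}^{d-1}\Bigl(1+\frac n{2j-1}\Bigr)\geq\Bigl(1+\frac n{d-1}\Bigr)^{d-1}.
\]
\item There is $c_d>0$ with the following property. For every odd $n\geq3$, there are commuting matrices $A_1,\dots,A_d$ with $K(A)$ in the closed unit ball of $\C^d$, and a homogeneous polynomial $p$ of degree $n$ with $|p|\leq1$ on this ball, such that $\|p(A)\|\geq c_dn^{d-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take Hermitian matrices with $A_jA_l+A_lA_j=2\delta_{jl}I$. Then $(\xi\cdot A)^2=(\xi\cdot\xi)I$, so $K(A)$ lies in the unit ball of $\mathbb{R}^d$. Write $(a)_j=a(a+1)\cdots(a+j-1)$. Since $q(A)=q(\partial_\xi)e^{\xi\cdot A}|_{\xi=0}$ for every polynomial $q$, the value of $(z\cdot z)^j$ at $A$ is
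\[
\frac{\Delta^j(\xi\cdot\xi)^j}{(2j)!}\,I=\frac{4^jj!\,(d/2)_j}{(2j)!}\,I=\frac{(d/2)_j}{(1/2)_j}\,I.
\]
Let $n=2k$ and $p(z):={}_2F_1(-k,k+d-1;\tfrac d2;z\cdot z)$. This is $C_k^{\nu}(1-2z\cdot z)/C_k^{\nu}(1)$, where $C_k^\nu$ is the Gegenbauer polynomial of index $\nu=\frac{d-1}2>0$. Hence $|p|\leq1$ on the real unit ball. By the Chu--Vandermonde identity,
\[
p(A)={}_2F_1(-k,k+d-1;\tfrac12;1)\,I=(-1)^k\frac{(d-\frac12)_k}{(\frac12)_k}\,I=(-1)^k\frac{(k+\frac12)_{d-1}}{(\frac12)_{d-1}}\,I.
\]
The last quotient is the stated product. The inequality follows from the convexity of $x\mapsto\log(1+n/x)$, since the numbers $2j-1$ have mean $d-1$.

(ii) Let $n=2k+1$. For $a\in\mathbb{Z}[i]^{d-1}$ with $|a|^2\leq k$, consider the unit vector $w_a:=(k+|a|^2)^{-1/2}(\sqrt k,a)$. The number $N$ of these vectors is at least a positive multiple of $k^{d-1}$, depending only on $d$. On unit vectors,
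\[
\delta(z,w):=(1-|\langle z,w\rangle|^2)^{1/2}=\|zz^*-ww^*\|
\]
satisfies the triangle inequality, and $\delta(w_a,w_b)^2\geq|a-b|^2/(4k)$ by Lagrange's identity. If $w_b$ is $\delta$-closest to the unit vector $z$, then $\delta(z,w_a)\geq\frac12\delta(w_a,w_b)$ for all $a$. Hence
\begin{equation}\label{eq:pack}
\sum_a|\langle z,w_a\rangle|^k\leq\sum_ae^{-k\delta(z,w_a)^2/2}\leq\sum_{a\in\mathbb{Z}[i]^{d-1}}e^{-|a|^2/32}=:C.
\end{equation}
For signs $\varepsilon_a=\pm1$, define a polynomial and a functional by
\[
p(z):=\frac1C\sum_a\varepsilon_a\langle z,w_a\rangle^n,\qquad L(q):=\frac1C\sum_a\varepsilon_aq(w_a).
\]
Then $|p|\leq1$ on the ball. The average of $L(p)$ over all signs is $N/C^2$, so we can fix signs with $|L(p)|\geq N/C^2$.

Let $P_j$ be the Hilbert space of homogeneous polynomials of degree $j$ with reproducing kernel $\langle z,w\rangle^j$, that is, the $j$-th symmetric tensor power of $P_1$. Multiplication by $\ell\in P_1$ has norm at most $\|\ell\|$ from $P_j$ to $P_{j+1}$. By \eqref{eq:pack} and Schur's test, the Gram matrix $(\langle w_a,w_b\rangle^j)_{a,b}$ has norm at most $C$ for $j\geq k$. Equivalently, $\sum_a|u(w_a)|^2\leq C\|u\|^2$ for $u\in P_j$. Therefore
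\begin{equation}\label{eq:hankel}
|L(uv)|\leq\|u\|\|v\|,\qquad u\in P_{k+1},\ v\in P_k.
\end{equation}
Put $H:=P_0\oplus\dots\oplus P_k\oplus P_k'\oplus\dots\oplus P_0'$, where the prime denotes the dual space. For $\ell\in P_1$, let $\ell(A)$ vanish on $P_0'$ and map every other summand to the next one by
\[
u\mapsto\ell u\ \ \text{on }P_j\ (j<k),\qquad u\mapsto L(\ell u\,\cdot)\ \ \text{on }P_k,\qquad\varphi\mapsto\varphi(\ell\,\cdot)\ \ \text{on }P_j'\ (j>0).
\]
This is linear in $\ell$ and so defines a tuple $A$. The tuple commutes, because $\ell_1(A)\ell_2(A)$ depends only on the product $\ell_1\ell_2$. Using \eqref{eq:hankel}, we get $\|\ell(A)\|\leq\|\ell\|$, so $K(A)$ lies in the closed unit ball. Finally, $p(A)$ maps $1\in P_0$ to the functional $L(p\,\cdot)\in P_0'$. Hence $\|p(A)\|\geq N/C^2$.
\end{proof}

By Theorem \ref{thm:sharp}, an estimate that is free of the degree must use a larger norm than the supremum norm. Lemma \ref{lem} provides one for commuting tuples. Let $K$ be regular and $t>0$, and write $\Omega=\Omega_t$ and $\mu=\mu_t$. Let $\F$ be the Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel
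\begin{equation}\label{eq:kernel}
\mathbf{k}(z,w):=1+\int R(\zeta,z)\overline{R(\zeta,w)}\,\dd\mu(\zeta).
\end{equation}
Equivalently, $\F$ is the image of $\C\oplus L^2(\mu)$ under $(a,g)\mapsto a+\int g(\zeta)R(\zeta,\cdot)\,\dd\mu(\zeta)$, with the quotient norm. We equip $M_m(\F)$ with the norm $(\sum_{i,j}\|G_{ij}\|_\F^2)^{1/2}$.

If $A$ commutes, then its joint spectrum in the unital Banach algebra which it generates lies in $K(A)$, since characters extend to states. So, if $K(A)\subset\Omega$, the holomorphic functional calculus is a continuous unital homomorphism on the algebra of holomorphic functions on $\Omega$.

The proof below follows the comparison of three functionals in \cite[Section 3]{OAI1}, in the reproducing kernel form given to it in \cite[Theorem A]{PT}. What makes it available in $\C^d$ is the second identity in \eqref{eq:mean}.

\begin{theorem}[A degree-free inequality]\label{thm:mult}
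Let $d\geq1$ and let $A$ be a commuting $d$-tuple with $K(A)\subset\Omega$. Let $F\colon\Omega\to M_m$ be holomorphic, and suppose that $G\mapsto FG$ and $G\mapsto GF$ have norm at most $M$ on $M_m(\F)$. Then $\|F(A)\|\leq\sqrt2\,M$.
\end{theorem}

\begin{proof}
We may assume that $\kappa:=\|F(A)\|>0$. As in \cite{LS}, we pass to an ultrapower of $H$, which changes neither $K(A)$ nor $\kappa$. There are then unit vectors $x,y\in H^m$ with $F(A)x=\kappa y$ and $F(A)^*y=\kappa x$.

For $u,v\in H^m$, let $N_{vu}$ be the squared norm of the functional $G\mapsto\langle G(A)u,v\rangle$ on $M_m(\F)$. With $R=R(\zeta,A)$, the description of $\F$ as a quotient gives
\[
N_{vu}=\sum_{i,j}\Bigl(|\langle u_j,v_i\rangle|^2+\int|\langle Ru_j,v_i\rangle|^2\,\dd\mu\Bigr).
\]
Apply $g\mapsto\langle g(A)u_j,v_i\rangle$ in the variable $z$, and then $g\mapsto\langle g(A)v_i,u_j\rangle$ in the variable $w$, to the second identity in \eqref{eq:mean}. This gives
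\[
\int\langle Ru_j,v_i\rangle\langle Rv_i,u_j\rangle\,\dd\mu=|\langle u_j,v_i\rangle|^2.
\]
Consequently, the matrix function $P_{vu}:=(\langle(R+R^*)u_j,v_i\rangle)_{i,j}$ satisfies
\begin{equation}\label{eq:parseval}
\int\|P_{vu}\|_2^2\,\dd\mu=N_{vu}+N_{uv}.
\end{equation}
Since $\Re T(\zeta,\cdot)>0$ on $K(A)$, we have $R+R^*\geq0$. So the two matrices
\[
\begin{pmatrix}P_{xx}&\pm P_{xy}\\ \pm P_{yx}&P_{yy}\end{pmatrix}
\]
are positive semidefinite, and the trace of their product is nonnegative. This says that $2\|P_{yx}\|_2^2\leq\|P_{xx}\|_2^2+\|P_{yy}\|_2^2$. Integrating and using \eqref{eq:parseval}, we get
\begin{equation}\label{eq:three}
N_{yx}\leq N_{xx}+N_{yy}.
\end{equation}
On the other hand, for $G\in M_m(\F)$,
\[
\kappa\langle G(A)x,x\rangle=\langle(FG)(A)x,y\rangle,\qquad\kappa\langle G(A)y,y\rangle=\langle(GF)(A)x,y\rangle.
\]
Hence $\kappa^2N_{xx}$ and $\kappa^2N_{yy}$ are both at most $M^2N_{yx}$, and the choice $G=I$ shows that $N_{yx}>0$. Together with \eqref{eq:three}, this gives $\kappa^2\leq2M^2$.
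\end{proof}

\section{Remarks and complements}
We close by relating these results to the theory for one operator and to earlier work on the ball.

\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0.5em}
\item \textbf{Comparison with one variable.}\\
The bound $\|R(\zeta,A)\|\leq\coth(t/2)$ alone would give the exponent $d$ in \eqref{eq:level}. One power is saved because $\Re R(\zeta,A)$ is positive with integral $I$, which is the counterpart of the normalization $\Phi(1)=I$ in \cite{LS}. This step uses two factors of $R$, so it is not available for $d=1$. The proofs in \cite{CP,LS,OAI1} rely instead on the multiplicativity of the calculus, which plays no role in Theorem \ref{thm:main} and enters only in Theorem \ref{thm:mult}.

For $d=1$, the kernel \eqref{eq:kernel} is $2+\sum_{k\geq1}b_k(z)\overline{b_k(w)}$, where the $b_k$ are the Faber polynomials of $\Omega$. By \cite[Proposition 2.2]{OAI1}, one has $\|g\|_\F\leq\|g\|_{L^2(\mu)}\leq\sqrt2\|g\|_\F$ for polynomials $g$. So one may take $M=\sqrt2\sup_\Omega\|F\|$ for a polynomial $F$, and Theorem \ref{thm:mult} reduces to the complete Crouzeix inequality with its proof from \cite{OAI1}. In particular, the factor $\sqrt2$ in Theorem \ref{thm:mult} cannot be replaced by a smaller absolute constant.

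\item \textbf{Non-holomorphic polynomials of one operator.}\\
Write an operator as $B=A_1+iA_2$ with $A_1,A_2$ self-adjoint. Then $K(A)\subset\mathbb{R}^2$ is the closure of $W(B)$. If $q(z,\bar z)$ has degree at most $n$ and $q(B,B^*)$ is symmetrically ordered, then Theorem \ref{thm:main} gives
\[
\|q(B,B^*)\|\leq e(2n+1)\sup_{z\in W(B)}|q(z,\bar z)|.
\]
By the proof of Theorem \ref{thm:sharp}(i), for even $n$ the constant is at least $n+1$, already for $B=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$. So without holomorphy, Crouzeix's constant grows exactly linearly in the degree.

\item \textbf{The ball.}\\
If $\Omega$ is the unit ball, then $\mu$ is normalized surface measure and $R(\zeta,z)=(1-\langle z,\zeta\rangle)^{-1}$. Put $D_k=\binom{k+d-1}{k}$ and $\Gamma p=\sum_kD_kp_k$, where the $p_k$ are the homogeneous parts of $p$. Thus $\Gamma$ is a differential operator of order $d-1$, and
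\[
\mathbf{k}(z,w)=2+\sum_{k\geq1}\frac{\langle z,w\rangle^k}{D_k},\qquad\|p\|_\F^2=\|\Gamma p\|_{L^2(\mu)}^2-\tfrac12|p(0)|^2.
\]
For $d\geq3$, the coefficients $a_k\asymp(k+1)^{1-d}$ of this kernel satisfy $\sum_ja_ja_{k-j}\leq Ca_k$, with $C$ depending only on $d$. Hence $C\mathbf{k}-\mathbf{k}^2$ is a positive kernel, which implies $\|fg\|_\F\leq\sqrt C\|f\|_\F\|g\|_\F$. For commuting $A$ with $K(A)$ in the closed ball, Theorem \ref{thm:mult} applied to $sA$ with $s\uparrow1$ now gives
\[
\|p(A)\|\leq\sqrt{2C}\,\|\Gamma p\|_{L^2(\mu)}.
\]
The estimate of \cite[Section 9]{MP}, which does not require commutativity, uses the supremum norm of $\Gamma p$ instead. By Theorem \ref{thm:sharp}(ii), the order $d-1$ cannot be lowered in either estimate.

\item \textbf{Similarity and further functions.}\\
Let $d\geq2$ and $K=K(A)$. For commuting $A$, \eqref{eq:level} bounds the completely bounded norm of a homomorphism. By the theorems of Paulsen and Arveson \cite{Paulsen}, $A$ is then jointly similar, with condition number at most $\coth^{d-1}(t/2)$, to a tuple having a commuting normal dilation with spectrum in $\partial K_t$. Taking $n\approx1/t$ in Theorem \ref{thm:sharp}(ii) shows that the order $t^{1-d}$ is optimal as $t\to0$.

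For arbitrary $A$, let $f$ be continuous on $K$ and let $p_n$ be a best uniform approximation of degree at most $n$, with error $E_n$. If $\sum_nn^{d-2}E_n<\infty$, then \eqref{eq:degree} shows that $p_{2^j}(A)$ converges in norm. This defines $f(A)$, with bounds independent of the shape of $K$.

\item \textbf{Limitations.}\\
For even $n$, the two sides of \eqref{eq:main} differ by a factor of at most $(2e)^{d-1}$, but we have not found the exact value of $Q(d,n)$ for $d\geq2$. The exponent $d-1$ is optimal over all convex sets, and we do not determine the growth for each individual set. Finally, for $d\geq2$ we have identified the space $\F$ explicitly only for the ball.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Anderson} R.~F.~V. Anderson, The Weyl functional calculus, \emph{J. Funct. Anal.} 4 (1969), 240--267.
\bibitem{BLM} D.~Burns, N.~Levenberg and S.~Ma'u, Exterior Monge--Amp\`ere solutions, \emph{Adv. Math.} 222 (2009), 331--358; arXiv:math/0607643.
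\bibitem{Crouzeix2004} M.~Crouzeix, Bounds for analytical functions of matrices, \emph{Integral Equations Operator Theory} 48 (2004), 461--477.
\bibitem{Crouzeix2007} M.~Crouzeix, Numerical range and functional calculus in Hilbert space, \emph{J. Funct. Anal.} 244 (2007), 668--690.
\bibitem{CK} M.~Crouzeix and D.~Kressner, A bivariate extension of the Crouzeix--Palencia result with an application to Fr\'echet derivatives of matrix functions, arXiv:2007.09784.
\bibitem{CP} M.~Crouzeix and C.~Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017), 649--655.
\bibitem{DD} B.~Delyon and F.~Delyon, Generalization of von Neumann's spectral sets and integral representation of operators, \emph{Bull. Soc. Math. France} 127 (1999), 25--41.
\bibitem{Dixon} P.~G. Dixon, The von Neumann inequality for polynomials of degree greater than two, \emph{J. London Math. Soc.} (2) 14 (1976), 369--375.
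\bibitem{Jin} S.~Jin, The numerical range is a 2-spectral set, Preprints.org 202607.1919, 2026.
\bibitem{Lempert} L.~Lempert, Symmetries and other transformations of the complex Monge--Amp\`ere equation, \emph{Duke Math. J.} 52 (1985), 869--885.
\bibitem{LS} E.~Lorist and F.~L. Schwenninger, A solution to Crouzeix's conjecture, arXiv:2608.03841.
\bibitem{MP} J.~E. McCarthy and M.~Putinar, Positivity aspects of the Fantappi\`e transform, \emph{J. Anal. Math.} 97 (2005), 57--82; arXiv:math/0404518.
\bibitem{MT} J.~E. McCarthy and R.~M. Timoney, Polynomial inequalities for non-commuting operators, arXiv:1004.2157.
\bibitem{Momm} S.~Momm, An extremal plurisubharmonic function associated to a convex pluricomplex Green function with pole at infinity, \emph{J. Reine Angew. Math.} 471 (1996), 139--163.
\bibitem{OAI1} OpenAI, A direct proof of the complete Crouzeix inequality, preprint, 26 September 2026, github.com/openai/math.
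\bibitem{OAI2} OpenAI, The complete Crouzeix theorem: optimal similarity and a common positive boundary representation, preprint, 23 September 2026, github.com/openai/math.
\bibitem{Paulsen} V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.
\bibitem{PT} M.~Putinar and G.~Tsikalas, A general framework for universal bounds on the analytic functional calculus, arXiv:2611.01503.
\bibitem{Range} R.~M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Springer, 1986.
\bibitem{RW} J.~Ryll and P.~Wojtaszczyk, On homogeneous polynomials on a complex ball, \emph{Trans. Amer. Math. Soc.} 276 (1983), 107--116.
\end{thebibliography}
\end{document}
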